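# Short proofs of Knop's localization and non-positivity theorems for spherical varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop's paper *Localization of spherical varieties* computes the lattice and the fan of the localization of a toroidal variety. Its principal application is a non-positivity theorem for colors of type (a). We give short, mutually independent proofs of both results in every characteristic. The first uses only the grading of an affine chart. The second uses one $\mathrm{SL}_2$-identity in the residue field of one invariant valuation. It also removes Knop's hypothesis that the spherical roots involved are neighbors.

## 1. Results

The ground field $k$ is algebraically closed, with characteristic exponent $p$. Let $G$ be a connected reductive group with Borel subgroup $B=TU$ and simple roots $S$. For $\beta\in S$, let $P_\beta$ be the corresponding minimal parabolic subgroup. The action on functions is $(gf)(x)=f(g^{-1}x)$.

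Let $X$ be a spherical $G$-variety. We use the following notions, as in [K3].

- $\Xi(X)$ is the lattice of weights of $B$-eigenvectors in $k(X)$, and $N(X)=\operatorname{Hom}(\Xi(X),\mathbb Q)$.
- A *color* is a $B$-stable prime divisor $D$ that is not $G$-stable. Its valuation defines $\delta_D\in N(X)$.
- $\mathcal V\subseteq N(X)$ is the cone of $G$-invariant valuations. The set $\Sigma$ of *spherical roots* consists of the primitive elements of $\mathbb ZS\cap\Xi(X)[1/p]$ on the extremal rays of the pointed polyhedral cone $-\mathcal V^\vee$.
- A simple root $\beta$ *moves* $D$ if $P_\beta D\ne D$. Then $q_{D,\beta}$ is the inseparable degree of $P_\beta\times^BD\to X$. The root has *type (a)* if it moves two colors.
- $X$ is *toroidal* if no color contains a $G$-orbit. It then has a fan $\mathcal F(X)$ in $N(X)$.

Suppose that $X$ is complete and toroidal, and let $\lambda:\mathbb G_m\to T$ be dominant. Let $L$ be the centralizer of $\lambda$. The *localization* $X^\lambda$ is the connected component of the $\lambda$-fixed locus that contains $\lim_{t\to0}\lambda(t)x$ for general $x$. Let $\ell\in N(X)$ be the restriction of $-\lambda$. Let $C_0$ be the cone of $\mathcal F(X)$ whose relative interior contains $\ell$, and let $V(\lambda)$ be its linear span.

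**Theorem 1 (localization).** *The variety $X^\lambda$ is a complete toroidal spherical $L$-variety, and*

$$\Xi(X^\lambda)=\Xi(X)\cap V(\lambda)^\perp,\qquad N(X^\lambda)=N(X)/V(\lambda),$$

$$\mathcal F(X^\lambda)=\{(C+V(\lambda))/V(\lambda)\;:\;\ell\in C\in\mathcal F(X)\}.$$

**Theorem 2 (non-positivity).** *Let $X$ be any spherical variety. Let $\alpha\in S$ move two colors $D$ and $D'$, and let $\sigma\in\Sigma$.*

1. *If $\delta_D(\sigma)>0$, then $\sigma$ is a simple root of type (a) that moves $D$.*
2. *If $\sigma$ is not a simple root moving $D$ or $D'$, then*
$$q_{D,\alpha}^{-1}\langle\sigma,\alpha^\vee\rangle\le\delta_D(\sigma)\le0.$$

### Previous proofs

Localization is due to Luna [L1], for wonderful varieties in characteristic $0$. Theorem 1 is [K3, Proposition 4.5 and Theorem 4.6]. Knop's proof uses the quotient theory of Białynicki-Birula and Święcicka, a lemma on generic fibers, and the local structure theorem. In positive characteristic the last of these gives only a finite cover, so the lattice requires a further argument.

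In characteristic $0$, Luna [L2] obtained Theorem 2 from Wasserman's tables of rank two varieties [W]. Closely related statements, also in characteristic $0$, come from Lie algebra computations in the tangent space of the Alexeev–Brion moduli scheme [BVS, ACF].

The only earlier proof I know in arbitrary characteristic is [K3, Proposition 6.5 and Corollary 6.6]. It assumes that $\alpha$ and $\sigma$ are *neighbors*, meaning that they span a two-dimensional face of $\mathbb Q_{\ge0}\Sigma$. It reduces to rank two by tracking colors through two kinds of localization. Following an idea of Pezzini, it then constructs a map to a flag variety, counts colors, and analyzes a rank one orbit.

For $p\neq2$ any two spherical roots are neighbors, but in positive characteristic this rests on the classification of rank one varieties [K4]. For $p=2$ it is false.

### What is new

- The proof of Theorem 1 uses none of the three tools listed above. The lattice and the fan are read off together from the degree zero part of a graded ring.
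- The proof of Theorem 2 uses no localization, no embeddings, no reduction to small rank and no classification.
- Theorem 2 has no neighbor hypothesis. Hence Knop's axiom A4 for $p$-spherical systems no longer depends on [K4]. It also holds for $p=2$ without the restriction imposed in [K3, §7].

No result of [K3] or [K4] is used below.

## 2. Standard facts

Besides basic facts on algebraic groups, we use the following, all valid in every characteristic. Theorem 1 needs only (F1). Theorem 2 needs only (F2) and (F3).

**(F1) Charts** [K1, §§2–5]. Let $X$ be toroidal, and let $X^\circ$ be the complement of its colors. The $G$-orbits $Y_C$ are indexed by the cones $C\in\mathcal F(X)$, and $Y_C\subseteq\overline{Y_{C'}}$ if and only if $C'$ is a face of $C$. The set $O_C=Y_C\cap X^\circ$ is the open $B$-orbit of $Y_C$. The *chart*

$$X_C=\bigcup_{C'\text{ a face of }C}O_{C'}$$

is open and affine. The weights of the $B$-eigenvectors in $k[X_C]$ form the monoid $\Xi(X)\cap C^\vee$. If $X$ is complete, the fan has support $\mathcal V$, which contains the image of the antidominant chamber.

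**(F2) Tails** ([K1, Lemma 5.1], going back to Pauer; see also [BP]). Let $X=G/H$ be spherical, with $H$ reduced. Let $h_1,\dots,h_r\in k[G]$ be eigenvectors for $B$ on the left and $H$ on the right. Let $h$ be a $B$-eigenvector in the product $\langle Gh_1\rangle\cdots\langle Gh_r\rangle$ of the $G$-modules that they generate. The weight of $h_1\cdots h_r/h$ is called a *tail*. Then

$$\mathcal V=\{v\in N(X): v(\tau)\le0\text{ for all tails }\tau\}.$$

**(F3) $U$-invariants** (see [G]). Let $G$ act rationally on a finitely generated commutative $k$-algebra $R$, and let $J$ be a $G$-stable ideal. Then $R^U$ is finitely generated, and every element of $(R/J)^U$ has a positive power in the image of $R^U$. These are the theorems of Nagata and Haboush, applied to $R^U\cong(R\otimes k[G/U])^G$.

## 3. Proof of Theorem 1

Put $B_L=B\cap L$. Let $U^+\subseteq B$ and $U^-$ be the unipotent groups generated by the root subgroups whose roots are positive and negative on $\lambda$, respectively.

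Grade each ring $k[X_C]$ by giving $f$ degree $d$ when $f(\lambda(t)x)=t^df(x)$. A vector of $T$-weight $\mu$ then has degree $-\langle\mu,\lambda\rangle$. The root subgroup of a root $\gamma$ changes such a vector by terms of weights $\mu+i\gamma$ with $i\ge1$. Therefore:

$(*)$ *$B$ does not raise degrees, and $U^+$ changes a homogeneous element only by terms of lower degree.*

**Step 1. The ring $k[X_C]$ has no negative degrees if and only if $\ell\in C$.**

By $(*)$, the part of negative degree is a $B$-submodule. So it is nonzero if and only if it contains a $B$-eigenvector. By (F1), this means that $\ell(\chi)<0$ for some $\chi\in\Xi(X)\cap C^\vee$, that is, $\ell\notin C$.

**Step 2. The fixed locus in a chart.**

Let $\ell\in C$. By Step 1, the map $\pi(x)=\lim_{t\to0}\lambda(t)x$ is a morphism that retracts $X_C$ onto its fixed locus

$$Z_C=\operatorname{Spec}k[X_C]_0 .$$

This variety is irreducible and normal, since $k[X_C]_0$ is a ring of invariants of a normal domain.

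We have $\pi(bx)=\bar b\,\pi(x)$, where $b\mapsto\bar b$ is the projection $B\to B_L$. The orbit $O_C$ is closed in $X_C$. Hence

$$Z_C\cap O_C=\pi(O_C)\ \text{ is a single $B_L$-orbit.}\tag{1}$$

By $(*)$ and Step 1, $U^+$ acts trivially on $k[X_C]_0$. So the $B_L$-eigenvectors in $k[Z_C]$ are exactly the $B$-eigenvectors of degree $0$ in $k[X_C]$. Their weights form the monoid

$$\Xi(X)\cap C^\vee\cap\ell^\perp=\Xi(X)\cap C^\vee\cap V(\lambda)^\perp.\tag{2}$$

The equality holds because $\ell$ lies in the relative interior of the face $C_0$ of $C$.

**Step 3. The $L$-translates of the $Z_C$ cover $X^\lambda$.**

Let $Z$ be the closure of $Z_{C_0}$ in $X$. We claim that

$$Z\cap X_C=Z_C\ \text{ if }\ell\in C,\qquad Z\cap X_C=\varnothing\ \text{ otherwise.}\tag{3}$$

If $\ell\in C$, then $Z_{C_0}$ is open and dense in $Z_C$, which is closed in $X_C$. This gives the first case. Conversely, suppose that $X_C$ meets $Z$. Then a general $x\in X_C$ has its limit in $X_C$. Every homogeneous function of negative degree vanishes at such $x$, so it is zero. Thus $\ell\in C$ by Step 1.

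The variety $Z$ is $L$-stable, because it is the closure of the set of limits of general points and $L$ commutes with $\lambda$.

Moreover, $U^-$ acts trivially on $Z$. Indeed, let $z\in Z_{C_0}$ and $u\in U^-$. Then

$$\lambda(t)uz=\bigl(\lambda(t)u\lambda(t)^{-1}\bigr)z\longrightarrow z\qquad(t\to\infty).$$

So $uz$ lies in the $T$-stable open set $X_{C_0}$, and all homogeneous functions of positive degree vanish at $uz$. Hence $uz$ is fixed by $\lambda$ and equals its limit $z$.

Now let $z\in Z$. Since $X$ is toroidal, the open set $\{g\in G:gz\in X^\circ\}$ is nonempty. It therefore meets $U^+LU^-$. As $U^-$ fixes $z$ and $U^+$ preserves $X^\circ$, we conclude:

$$\text{every $L$-orbit in $Z$ meets }X^\circ.\tag{4}$$

By (3) and (4), $Z$ is the union of the $L$-translates of the $Z_C$. These are normal, and they are open in the fixed locus of $X$. So the closed irreducible set $Z$ is normal and is a connected component of the fixed locus. It contains the general limits, so $Z=X^\lambda$.

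**Step 4. Orbits, lattice and fan.**

By (1), (3) and (4), the $L$-orbits of $Z$ are exactly the sets $Z\cap Y_C$ with $\ell\in C$. Each has the open $B_L$-orbit $Z\cap O_C$. In particular $Z$ is spherical, with open $L$-orbit $Z\cap Y_{C_0}$.

A color of $Z$ meets this open $L$-orbit in a dense subset of the color, and this subset avoids $Z\cap O_{C_0}$. So the color lies in the closed set $X\setminus X^\circ$. By (4), $Z$ is toroidal.

For cones $C,C'$ containing $\ell$, the orbit $Z\cap Y_C$ lies in the closure of $Z\cap Y_{C'}$ if and only if $C'$ is a face of $C$. Necessity follows from (F1). For sufficiency, apply $\pi$ to the inclusion $O_C\subseteq\overline{O_{C'}}$ inside $X_C$.

Thus the chart of the orbit $Z\cap Y_C$ in $Z$ is $Z\cap X_C=Z_C$, and its weight monoid is (2). Now apply (F1) to $Z$. Taking $C=C_0$ gives $\Xi(Z)=\Xi(X)\cap V(\lambda)^\perp$, and hence $N(Z)=N(X)/V(\lambda)$. For general $C$, the cone of $Z\cap Y_C$ is the dual of $C^\vee\cap V(\lambda)^\perp$, which is $(C+V(\lambda))/V(\lambda)$. ∎

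## 4. Proof of Theorem 2

The spherical roots are detected by the functions with divisors $gE-E$, where $E$ runs through the colors. If $\delta_D(\sigma)>0$, the colors other than $D$ cannot detect $\sigma$. On the other hand, unless $\sigma$ moves $D$, an $\mathrm{SL}_2$-identity makes $D$ redundant in a suitable residue field.

### 4.1. The functions $c_E(g)$

We may assume that $X=G/H$, where $H$ is a subgroup scheme. After passing to a finite central cover of $G$, we may also assume that $\operatorname{Pic}G=0$. Neither step changes the data in the theorem.

Every line bundle on $X$ is now $G$-linearizable. For a color $E$, we regard the canonical section of $\mathcal O(E)$ as a $B\times H$-eigenvector $f_E\in k[G]$. Let $\omega_E$ be its $B$-weight, and put

$$c_E(g)=\frac{gf_E}{f_E}\in k(X)^\times\qquad(g\in G).$$

This function has divisor $gE-E$, is constant for $g\in B$, and satisfies

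$$c_E(gg')=c_E(g)\cdot g\,c_E(g').\tag{5}$$

For $v\in\mathcal V$, (5) shows that $g\mapsto v(c_E(g))$ is a homomorphism $G\to\mathbb Q$. It vanishes on $B$, whose conjugates cover $G$. So

$$v(c_E(g))=0.\tag{6}$$

For a set $I$ of colors, let $A_I\subseteq k(X)$ be the $k$-algebra generated by all $c_E(g)$ with $E\in I$ and $g\in G$. Put

$$s=\prod_{E\in I}f_E,\qquad M=\prod_{E\in I}\langle Gf_E\rangle,\qquad R_I=\bigoplus_{j\ge0}M^j .$$

Then $R_I$ is a finitely generated graded $G$-algebra, and $A_I=\bigcup_j M^j/s^j$. In particular $A_I$ is a rational $B$-module. Write $A=A_I$ when $I$ is the set of all colors.

**Lemma 3.** *The weights of the $B$-eigenvectors in $A$ generate the cone $-\mathbb Q_{\ge0}\Sigma$.*

*Proof.* These weights form a finitely generated monoid, because $R_I^U$ is finitely generated by (F3). So it suffices to show that the dual cone is $\mathcal V$.

If $H$ is reduced, every $B\times H$-eigenvector in $k[G]$ is a monomial in the $f_E$ times a scalar multiple of a character of $G$. The weights in question are therefore the negatives of the tails, and (F2) applies.

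In general, $G/H_{\rm red}\to X$ is purely inseparable. Passing to $G/H_{\rm red}$ replaces each $c_E(g)$, up to a scalar, by a root of $p$-power order. This changes neither the cone of weights nor $\mathcal V$. ∎

### 4.2. An $\mathrm{SL}_2$-identity

Fix $\beta\in S$. Let $u_\beta$ be the image of $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ under the root homomorphism $\mathrm{SL}_2\to P_\beta$. Then $P_\beta=B\cup Bu_\beta B$. Put $m_E=\langle\omega_E,\beta^\vee\rangle$.

The numerical relations in the next lemma are due to Luna [L1] and Knop [K3, §2]. As in [K2, K3], we work on $P_\beta/B\cong\mathbb P^1$. What matters for us is the function $F_\beta$.

**Lemma 4.**

1. *We have $m_E\geq0$, with $m_E>0$ exactly when $\beta$ moves $E$. If $m_E=0$, then $c_E(u_\beta)=1$. Moreover, $\sum_Em_E\delta_E=\beta^\vee$ on $\Xi(X)$.*
2. *The root $\beta$ moves at most two colors. Suppose that it moves two, $D$ and $D'$, and put $m=m_D$, $m'=m_{D'}$. Then $m=q_{D,\beta}$ and $m'=q_{D',\beta}$, so both are powers of $p$. The function*
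$$F_\beta=c_{D'}(u_\beta)^{m}-c_D(u_\beta)^{m'}\in A$$
*is a nonzero $B$-eigenvector of weight $-mm'\beta$, and $\delta_D(\beta)=1/m$.*

*Proof.* (1) Let $x$ lie in the open $B$-orbit $\Omega$. We have $c_E(gb)=\omega_E(b)c_E(g)$ for $b\in B$. So, as a function of $g\in\mathrm{SL}_2$, the value $c_E(g)(x)$ is a binary form of degree $m_E$ in the first column $(a,c)$ of $g$. It equals $1$ at $(1,0)$, and it vanishes exactly when $x\in gE$. The set $P_\beta E$ meets $\Omega$ exactly when $\beta$ moves $E$. This proves the first two assertions.

A $B$-eigenvector in $k(X)$ of weight $\chi$ equals $\prod_Ef_E^{\delta_E(\chi)}$ times a unit of $k[G]$. Such a unit is a scalar multiple of a character of $G$. Pairing the weights with $\beta^\vee$ gives the formula.

(2) Give $\mathbb P^1=P_\beta/B$ the coordinate $a/c$. The $B$-orbits in $P_\beta x$ correspond, by $gB\mapsto Bg^{-1}x$, to the orbits in $\mathbb P^1$ of the stabilizer of $x$ in $P_\beta$. One of these orbits is dense. Its complement has at most two points, because an infinite subgroup of $\mathrm{PGL}_2$ preserves no larger finite set.

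Every color moved by $\beta$ meets the open set $P_\beta x$. So there are at most two such colors. If there are two, they correspond to two distinct points $z(x),z'(x)\ne\infty$, and

$$c_D(g)(x)=(a-c\,z(x))^{m},\qquad c_{D'}(g)(x)=(a-c\,z'(x))^{m'}.$$

Over $\Omega$, the first form is the equation of the reduced divisor $P_\beta\times^BD$ in $P_\beta\times^BX\cong\mathbb P^1\times X$. Hence $P_\beta\times^BD\to X$ has degree $m$ and is generically injective. So $m=q_{D,\beta}$, and likewise $m'=q_{D',\beta}$.

Since $m$ and $m'$ are powers of $p$, at every point of $\Omega$ we get

$$F_\beta=(1-z')^{mm'}-(1-z)^{mm'}=(z-z')^{mm'}\neq0 .$$

The maps $z$ and $z'$ are $B$-equivariant, and $b\in B$ acts on $\mathbb P^1\setminus\{\infty\}$ by an affine map with linear part $\beta(b)$. So $F_\beta$ is an eigenvector of weight $-mm'\beta$.

Finally, $c_D(u_\beta)$ has a simple pole along $D$, while $c_{D'}(u_\beta)$ has no pole there. Thus $\delta_D(-mm'\beta)=-m'$. ∎

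### 4.3. The residue field argument

Every simple root $\beta$ that moves $D$ has type (a). Otherwise $\beta\ne\alpha$ and $\beta$ moves only $D$. Lemma 4(1) would then make $\langle\alpha,\beta^\vee\rangle\le0$ a positive multiple of $\delta_D(\alpha)$, which is positive by Lemma 4(2).

By Lemmas 3 and 4, every such $\beta$ lies in $\mathbb Q_{\ge0}\Sigma$ and in $\Xi(X)[1/p]$. It is primitive in $\mathbb ZS$. So if it lies on the ray of $\sigma$, it equals $\sigma$.

Suppose now that part 1 of the theorem fails. Then $\delta_D(\sigma)>0$, and no simple root moving $D$ lies on the ray $\mathbb Q_{\ge0}\sigma$. Since this ray is extremal, there is $v\in\mathcal V$ with

$$v^\perp\cap\mathbb Q_{\ge0}\Sigma=\mathbb Q_{\ge0}\sigma.\tag{7}$$

In particular, $v(\beta)<0$ for every $\beta$ that moves $D$.

The group $G$ acts on the residue field $\kappa$ of $v$. By (6), $A$ lies in the valuation ring and the $c_E(g)$ are units there. We denote residues by a bar.

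Let $I$ be the set of colors other than $D$, and let $K\subseteq\kappa$ be the fraction field of $\overline{A_I}$. By (5), $K$ is $G$-stable. So is the field

$$K'=\{y\in\kappa:\ y^q\in K\text{ for some power $q$ of }p\}.$$

**Claim 1. $\overline A\subseteq K'$.**

By (5), the set $\Gamma=\{g\in G:\overline{c_D(g)}\in K'\}$ is closed under multiplication. It contains $B$. If $\beta$ does not move $D$, then $c_D(u_\beta)=1$, so $u_\beta\in\Gamma$.

If $\beta$ moves $D$, let $E\in I$ be the other color that it moves. In the notation of Lemma 4, $v(F_\beta)=-mm'v(\beta)>0$. Therefore

$$\overline{c_D(u_\beta)}^{\,m'}=\overline{c_E(u_\beta)}^{\,m}\in K,$$

and again $u_\beta\in\Gamma$. Thus $\Gamma$ contains every $P_\beta$, so $\Gamma=G$. This proves the claim.

**Claim 2. Every $B$-eigenvector in $K$ has weight $0$.**

First let $f\in A_I$ be a $B$-eigenvector with $v(f)=0$. By Lemma 3 and (7), its weight is $-r\sigma$ for some $r\ge0$. Elements of $A_I$ have no pole along $D$, so $-r\delta_D(\sigma)\ge0$. Hence $r=0$.

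Next let $y\in\overline{A_I}$ be a $B$-eigenvector. The homogeneous ideal

$$J=\bigoplus_j\{h\in M^j:\ v(h/s^j)>0\}\subseteq R_I$$

is $G$-stable by (6). Write $y=\overline{h/s^j}$ with $h\in M^j$. Then $h$ is a $B$-eigenvector modulo $J$. By (F3), some power $h^n$ is congruent modulo $J$ to an element $h'\in R_I^U$. Taking the appropriate component for the grading and for $T$, we may assume that $h'$ is a $B$-eigenvector in $M^{jn}$. Then $f=h'/s^{jn}$ is a $B$-eigenvector in $A_I$ with residue $y^n\ne0$. By the first case, $y$ has weight $0$.

Finally let $y\in K$ be a $B$-eigenvector. The ideal $\{a\in\overline{A_I}:ay\in\overline{A_I}\}$ is a nonzero rational $B$-module, so it contains a $B$-eigenvector $a$. Both $a$ and $ay$ have weight $0$ by the second case. Hence so does $y$. This proves the claim.

By Lemma 3, $A$ contains a $B$-eigenvector $f$ of weight $-n\sigma$ for some $n>0$. Since $v(\sigma)=0$, its residue is nonzero. By Claim 1, some power $\bar f^{\,q}$ lies in $K$. Its weight is $-qn\sigma\ne0$, contradicting Claim 2. This proves part 1 of the theorem.

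For part 2, apply part 1 to both colors $D,D'$ moved by $\alpha$. This gives $\delta_D(\sigma)\le0$ and $\delta_{D'}(\sigma)\le0$. By Lemma 4,

$$q_{D,\alpha}\,\delta_D(\sigma)=\langle\sigma,\alpha^\vee\rangle-q_{D',\alpha}\,\delta_{D'}(\sigma)\ \ge\ \langle\sigma,\alpha^\vee\rangle .\qquad∎$$
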